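# The slices of algebraic cobordism by the five lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitzweck proved that if the Hopkins–Morel quotient $\mathrm{MGL}/(x_1,x_2,\dots)$ is the zero slice of $\mathrm{MGL}$, then all slices of $\mathrm{MGL}$ have the form conjectured by Voevodsky, relative to the zero slice. We prove this by applying the five lemma to the triangles that define the quotient. The argument is integral, holds over every base in Spitzweck's theorem, and applies to any effective $\mathrm{MGL}$-module. It also gives a converse, in every finite range of degrees.

## 1. Introduction

Let $S$ be a Noetherian scheme of finite Krull dimension and $\mathbf{SH}(S)$ its stable motivic homotopy category. Put $T=S^{2,1}$ and $E\{n\}=T^{\wedge n}\wedge E$, and write $s_q$ for the $q$-th slice functor. Let
$$L=\mathbb Z[x_1,x_2,\dots],\qquad \deg x_k=k,\qquad L_q=\mathrm{MU}_{2q},$$
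be the Lazard ring, with any choice of homogeneous generators. The orientation of $\mathrm{MGL}$ gives a ring homomorphism $L\to \mathrm{MGL}_{2*,*}$.

We give a short proof of the main theorem of [Sp1].

**Theorem A** (Spitzweck [Sp1, Theorem 4.7]). *Suppose that $\mathrm{MGL}\to \mathrm{MGL}/(x_1,x_2,\dots)$ is the map from $\mathrm{MGL}$ to its zero slice. Then for all $q\in\mathbb Z$ there are isomorphisms*
$$s_q\mathrm{MGL}\;\cong\;(s_0\mathrm{MGL})\{q\}\otimes \mathrm{MU}_{2q},$$
*compatible with the homomorphism $\mathrm{MU}_*\to \mathrm{MGL}_{**}$.*

With the motivic Eilenberg–Mac Lane spectrum $\mathrm M\mathbb Z$ in place of $s_0\mathrm{MGL}$, the conclusion is Voevodsky's Conjecture 5 in [V1].

### Previous proofs

Spitzweck's proof develops an idea of Hopkins and Morel: realize the degree filtration of $L$ by a filtration of $\mathrm{MGL}$, and identify it with the slice filtration. After proving that $\mathrm{MGL}$ is effective, he proceeds in four steps.

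1. He builds a strictly commuting diagram of $\mathrm{MGL}$-modules indexed by the poset of all monomials in the $x_k$.
2. He identifies the quotient with a total cofiber of this diagram, using cofinality and cubical diagrams.
3. He proves a criterion for deleting the monomials of lowest degree from a homotopy colimit.
4. He uses lifts of the effective cover functors to a model category, and shows that they commute with homotopy colimits.

Levine and Tripathi [LT, §§1–2] axiomatize this method, correct the statement in step 3, and extend the result to other modules. Later accounts quote Spitzweck's theorem; see [Ho, §8.3], [FS, Theorem 6.23] and, in 2026, [NRZ, §3.1]. I know of no proof in the literature by a different method. The parallel step in equivariant homotopy theory, from the Reduction Theorem to the Slice Theorem of Hill, Hopkins and Ravenel [HHR, §6], also constructs a filtration first, using monomial ideals in structured ring spectra.

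Verifying the hypothesis of Theorem A is a separate problem. Over fields it was solved by Hopkins–Morel and Hoyois [Ho] after inverting the characteristic exponent. A recent preprint of Bachmann and Hopkins gives the integral statement [BH, Theorem 7.2]. Neither result is used here.

### What is new

The proof below needs none of steps 1–4, and it constructs no filtration. We write down the comparison map directly and test it on the successive quotients by $x_1,x_2,\dots$.

Let $M$ be an $\mathrm{MGL}$-module. Multiplication gives a map $\mu_q\colon M\{q\}\otimes L_q\to M$, whose source is a finite sum of copies of $M\{q\}$. Its $q$-th slice is a map
$$\varphi_q=s_q(\mu_q)\colon\ (s_0M)\{q\}\otimes L_q\longrightarrow s_qM .$$
This map does not depend on the choice of generators of $L$.

**Theorem B.** *Let $M$ be an $\mathrm{MGL}$-module whose underlying spectrum is effective, and let $Q=M/(x_1,x_2,\dots)$. For every $N\ge 0$ the following are equivalent.*

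*(a) $s_qQ=0$ for $1\le q\le N$.*

*(b) $\varphi_q$ is an isomorphism for all $q\le N$.*

Theorem A follows from (a)$\Rightarrow$(b) for $M=\mathrm{MGL}$. The main contribution of this note is the proof. I have also not seen the converse or the finite-range statement elsewhere.

The induction is modelled on a classical fact of commutative algebra: a bounded-below graded module over a polynomial algebra over a field is free when the variables form a regular sequence on it.

## 2. Conventions

A spectrum is *$q$-effective* if it lies in the localizing subcategory of $\mathbf{SH}(S)$ generated by the $\Sigma^\infty X_+\{q\}$ with $X$ smooth over $S$. These subcategories decrease as $q$ increases. *Effective* means $0$-effective.

The $q$-effective cover $f_qE\to E$ is the universal map from a $q$-effective spectrum to $E$. The slices are defined by natural triangles $f_{q+1}E\to f_qE\to s_qE\to f_{q+1}E[1]$. We use only the following formal properties [V1, §2].

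* **(S1)** The functors $f_q$ and $s_q$ are triangulated and preserve sums. Hence they preserve sequential homotopy colimits, which are cones of maps between sums.
* **(S2)** There are natural, compatible isomorphisms $f_q(E\{n\})\cong (f_{q-n}E)\{n\}$ and $s_q(E\{n\})\cong (s_{q-n}E)\{n\}$.
* **(S3)** If $E$ is $n$-effective, then $f_qE=E$ for $q\le n$, and $s_qE=0$ for $q<n$.
* **(S4)** For $q>0$ we have $f_qs_0E=0$, and hence $s_qs_0E=0$.

The spectrum $\mathrm{MGL}$ has a model as a commutative ring spectrum [PPR, §2.1], so its modules have a triangulated homotopy category. An element $a\in L_d$ acts on each module $E$ by a module map $a\colon E\{d\}\to E$. This map is natural in $E$ and additive in $a$, and $a\circ (b\{d\})=ab$.

The quotient $Q=M/(x_1,x_2,\dots)$ is defined as usual. Put $Q_1=M$, choose triangles of modules
$$Q_k\{k\}\xrightarrow{\;x_k\;}Q_k\xrightarrow{\;p_k\;}Q_{k+1}\xrightarrow{\;\partial\;}Q_k\{k\}[1]\qquad(k\ge1),\tag{1}$$
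and set $Q=\operatorname{hocolim}_kQ_k$. Thus $Q_k=M/(x_1,\dots,x_{k-1})$. Write $\pi_k\colon M\to Q_k$ for the projection.

## 3. Proof of Theorem B

For $k\geq 1$ and $q\in\mathbb Z$, let $B_{k,q}$ be the finite set of monomials of degree $q$ in $x_k,x_{k+1},\dots$. Define
$$g_{k,q}\colon\ F_{k,q}=\bigoplus_{m\in B_{k,q}}M\{q\}\longrightarrow Q_k$$
to be $\pi_k\circ m$ on the summand indexed by $m$. Let $P(k,q)$ be the statement that $s_q(g_{k,q})$ is an isomorphism. Since $g_{1,q}=\mu_q$, the statement $P(1,q)$ says that $\varphi_q$ is an isomorphism.

**Step 1: the case $k>q$.** By (1) and induction, every $Q_k$ is effective. So $Q_k\{k\}$ is $k$-effective, and $s_q(p_k)$ is an isomorphism for $k>q$ by (S3). By (S1),
$$s_qQ_k\xrightarrow{\ \cong\ } s_qQ\qquad\text{for }k>q.\tag{2}$$
This has three consequences.

* If $q<0$, then $P(k,q)$ holds, because source and target vanish.
* If $q=0$, then $P(k,q)$ holds, because $g_{k,0}=\pi_k=p_{k-1}\cdots p_1$.
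* If $k>q>0$, then $F_{k,q}=0$, so $P(k,q)$ is equivalent to $s_qQ=0$.

**Step 2: comparing $k$ with $k+1$.** A monomial either is divisible by $x_k$ or is not, so
$$B_{k,q}=x_kB_{k,q-k}\ \sqcup\ B_{k+1,q}.$$
This gives the split triangle in the top row of the following diagram. The bottom row is (1).

$$
\begin{array}{ccccccc}
F_{k,q-k}\{k\}&\longrightarrow&F_{k,q}&\longrightarrow&F_{k+1,q}&\xrightarrow{\ 0\ }&F_{k,q-k}\{k\}[1]\\[4pt]
\Big\downarrow{\scriptstyle g_{k,q-k}\{k\}}&&\Big\downarrow{\scriptstyle g_{k,q}}&&\Big\downarrow{\scriptstyle g_{k+1,q}}&&\Big\downarrow{\scriptstyle g_{k,q-k}\{k\}[1]}\\[8pt]
Q_k\{k\}&\xrightarrow{\ x_k\ }&Q_k&\xrightarrow{\ p_k\ }&Q_{k+1}&\xrightarrow{\ \partial\ }&Q_k\{k\}[1]
\end{array}
$$

We check on each summand that the diagram commutes in $\mathbf{SH}(S)$.

* *Left square.* Naturality of multiplication by $x_k$ gives $x_k\circ(\pi_k\circ m)\{k\}=\pi_k\circ(x_km)$.
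* *Middle square.* On a summand indexed by $x_km$ both composites are zero, by the left square and $p_k\circ x_k=0$. On a summand indexed by $m\in B_{k+1,q}$ both are $\pi_{k+1}\circ m$.
* *Right square.* The map $g_{k+1,q}$ factors through $p_k$, and $\partial\circ p_k=0$.

Now apply $s_q$. By (S2), the left vertical map becomes $s_{q-k}(g_{k,q-k})\{k\}$. The five lemma for triangles gives:
$$\text{if }P(k,q-k)\text{ holds, then}\quad P(k,q)\iff P(k+1,q).\tag{3}$$

**Step 3: induction on $q$.** Let $q\geq1$, and suppose that $P(k,j)$ holds for all $k$ and all $j<q$. For $q=1$ this is true by Step 1. By (3), the truth of $P(k,q)$ does not depend on $k$. Taking $k=1$ and $k=q+1$, we obtain
$$\varphi_q\text{ is an isomorphism}\iff P(k,q)\text{ holds for all }k\iff s_qQ=0 .$$
So either of (a) and (b) carries the induction up to $q=N$, and then both hold. $\qquad\blacksquare$

## 4. Proof of Theorem A

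We need the well-known effectivity of $\mathrm{MGL}$. In [Sp1, §3] it is deduced from a finer statement about cell structures. The standard Mayer–Vietoris argument is enough here.

**Lemma.** *The spectrum $\mathrm{MGL}$ is effective.*

*Proof.* Let $V$ be a vector bundle of rank $n$ on a smooth $S$-scheme $X$ of finite type. For $U\subset X$ open, put $t(U)=\Sigma^\infty\mathrm{Th}(V|_U)\{-n\}$. If $V|_U$ is trivial, then $t(U)\cong\Sigma^\infty U_+$ is effective.

Consider the Mayer–Vietoris triangle
$$t(U\cap U')\to t(U)\oplus t(U')\to t(U\cup U')\to t(U\cap U')[1].$$
It shows that $t(U\cup U')$ is effective whenever $t(U)$ is effective and $V|_{U'}$ is trivial. By induction over a finite trivializing cover, $t(X)$ is effective.

By the definition of $\mathrm{MGL}$,
$$\mathrm{MGL}\cong\operatorname{hocolim}_n\operatorname{hocolim}_d\ \Sigma^\infty\mathrm{Th}(\gamma_{n,d})\{-n\},$$
where $\gamma_{n,d}$ is the tautological bundle on the Grassmannian of $n$-planes in $\mathbb A^{n+d}_S$. Every term is effective, so $\mathrm{MGL}$ is effective. $\qquad\blacksquare$

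*Proof of Theorem A.* By the Lemma, Theorem B applies to $M=\mathrm{MGL}$. By hypothesis $Q\cong s_0\mathrm{MGL}$, so $s_qQ=0$ for all $q>0$ by (S4). Hence
$$\varphi_q\colon (s_0\mathrm{MGL})\{q\}\otimes L_q\longrightarrow s_q\mathrm{MGL}$$
is an isomorphism for every $q$.

It remains to check compatibility with $\mathrm{MU}_*\to\mathrm{MGL}_{**}$. Let $e\colon\mathbf 1\to\mathrm{MGL}$ be the unit, and let $\bar e\colon \mathbf 1\to s_0\mathrm{MGL}$ be its image in the zero slice. For $a\in L_q$, the class $T^{\wedge q}\to\mathrm{MGL}$ of $a$ lifts uniquely to $f_q\mathrm{MGL}$, and so defines $\bar a\colon T^{\wedge q}\to s_q\mathrm{MGL}$. Compatibility is the identity
$$\varphi_q\circ(\bar e\{q\}\otimes a)=\bar a .$$
The class of $a$ is the composite
$$T^{\wedge q}\xrightarrow{\ e\{q\}\otimes a\ }\mathrm{MGL}\{q\}\otimes L_q\xrightarrow{\ \mu_q\ }\mathrm{MGL},$$
whose first two terms are $q$-effective. Applying the natural transformation $f_q\to s_q$ to this composite gives the identity.

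The maps $\varphi_q$ also commute with the action of $L$, because $b\circ\mu_q\{d\}=\mu_{q+d}\circ(\mathrm{id}\otimes b)$ for $b\in L_d$. $\qquad\blacksquare$

## 5. Two complements

Neither statement in this section is needed for Theorem A. The first is Spitzweck's corollary over perfect fields.

**Corollary.** *Let $S$ be the spectrum of a perfect field. If the map $\mathrm{MGL}/(x_1,x_2,\dots)\to\mathrm M\mathbb Z$ induced by the orientation is an isomorphism, then $s_q\mathrm{MGL}\cong\mathrm M\mathbb Z\{q\}\otimes\mathrm{MU}_{2q}$ for all $q$, compatibly with $\mathrm{MU}_*\to\mathrm{MGL}_{**}$.*

*Proof.* As in [Sp1], we use the theorem of Voevodsky and Levine that $\mathrm M\mathbb Z\cong s_0\mathbf 1$ over a perfect field [V2, Le]. Thus $Q$ is effective and $f_1Q=0$ by (S4), so $Q=s_0Q$. By (2), the map $s_0\mathrm{MGL}\to s_0Q$ is an isomorphism. Hence $\mathrm{MGL}\to Q\cong\mathrm M\mathbb Z$ is the map to the zero slice, and Theorem A applies. $\qquad\blacksquare$

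Spitzweck's proof also shows that $f_q\mathrm{MGL}$ is built from the $\mathrm{MGL}\{n\}$ with $n\geq q$, without desuspensions. This is what is used to prove convergence of the slice tower, for example in [Sp2]. It too follows from the triangles (1).

**Proposition.** *Let $M$ be an effective $\mathrm{MGL}$-module with $Q\cong s_0M$. Let $\mathcal C_q$ be the smallest class of spectra that contains the $M\{n\}$ for $n\ge q$ and is closed under isomorphisms, sums, cofibers and extensions. Then $f_qM\in\mathcal C_q$ for all $q$.*

*Proof.* We show by induction on $q$ that $f_qQ_k\in\mathcal C_q$ for all $k$. Note that $\mathcal C_q\{j\}=\mathcal C_{q+j}$.

For $q\le0$ we have $f_qQ_k=Q_k$, and this lies in $\mathcal C_0\subset\mathcal C_q$ by (1).

Let $q>0$. By (1) and (S2), the fiber of $f_qQ_j\to f_qQ_{j+1}$ is $(f_{q-j}Q_j)\{j\}$. This lies in $\mathcal C_q$ by induction. By the octahedral axiom, the fiber $W_n$ of $f_qQ_k\to f_qQ_n$ lies in $\mathcal C_q$ for every $n\ge k$.

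Homotopy fibers of spectra commute with sequential homotopy colimits, and $\operatorname{hocolim}_nf_qQ_n\cong f_qQ=0$ by (S1) and (S4). Therefore $f_qQ_k\cong\operatorname{hocolim}_nW_n$, which lies in $\mathcal C_q$. $\qquad\blacksquare$
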